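\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\del}{\mathcal{D}}
\newcommand{\nil}{\mathcal{N}}
\newcommand{\hol}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\pitem}[1]{\par\smallskip\noindent\textup{#1.}\enspace\ignorespaces}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{eks}[theorem]{Example}
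\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@theorem
\makeatother

\title[Integration in Deligne cohomology]{Integration in Deligne cohomology: arbitrary coverings and singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct integration of simplicial forms along a fiber bundle for an arbitrary covering of the total space, and we prove a converse: a proper oriented surjection of connected manifolds admits integration in smooth Deligne cohomology, in even one degree between $1$ and the dimension of the base, only if it is a fiber bundle. The converse rests on an optimal lower bound for oscillatory integrals at an arbitrary critical point of a smooth phase.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Secondary invariants of a family $\pi:Y\to Z$ arise by integrating classes in smooth Deligne cohomology along the fibers. Dupont and Ljungmann \cite[Theorem 1.1]{DL} constructed this integration on the level of simplicial forms under two hypotheses: $\pi$ is a fiber bundle, and the coverings of $Y$ and $Z$ are suitable, meaning that they come from the stars of a triangulation of $\pi$. In this paper we remove the second hypothesis, and we show that the first is necessary as well as sufficient. Write $\pi_*$ for the push-forward of ordinary forms, and $\varepsilon^*$ for the inclusion of ordinary forms into simplicial forms. Our first result is:

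\begin{theorem}\label{thm:cover}
Let $\pi:Y\to Z$ be a fiber bundle with compact oriented $n$-dimensional fibers, let $\V$ be any open covering of $Y$, and let $\U$ be any good covering of $Z$. There is a linear map
\[\int_{[Y/Z]}:\Omega^{*+n}(|N\V|)\to\Omega^*(|N\U|)\]
which takes $\varepsilon^*\alpha$ to $\varepsilon^*\pi_*\alpha$ and satisfies Stokes' formula
\[\int_{[Y/Z]}d\omega=d\int_{[Y/Z]}\omega+(-1)^k\int_{[\partial Y/Z]}\omega,\qquad \deg\omega=k+n-1.\]
If $\partial Y=\emptyset$, it preserves integral forms and induces the integration map $\pi_!:H^{*+n}_\del(Y,\Z)\to H^*_\del(Z,\Z)$, which is independent of all choices.
\end{theorem}

Many families have singular fibers. For every proper oriented map, $\pi_*\alpha$ is still defined as a current, and the least one can ask of an integration map is that
\begin{equation}\label{eq:curv}
\curv(\pi_!u)=\pi_*\curv(u),
\end{equation}
where $\curv$ denotes the curvature. Our main theorem determines when this is possible. It makes no assumption of analyticity, genericity or finite type on the singularities.

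\begin{theorem}\label{thm:main}
Let $\pi:Y\to Z$ be a proper oriented smooth map between connected manifolds without boundary, with $\dim Z=m\geq1$ and $\dim Y=m+n$. Assume that $\pi$ has a regular point, as is the case if it is surjective. Then the following are equivalent.
\pitem{1} $\pi$ is a fiber bundle.
\pitem{2} For every $k\geq1$ there is a homomorphism $\pi_!:H^{k+n}_\del(Y,\Z)\to H^k_\del(Z,\Z)$ satisfying \eqref{eq:curv}.
\pitem{3} For at least one $k$ with $1\leq k\leq m$ there is a map of sets $\pi_!:H^{k+n}_\del(Y,\Z)\to H^k_\del(Z,\Z)$ satisfying \eqref{eq:curv}.
\end{theorem}

The range of $k$ cannot be enlarged, and maps without regular points are easily dealt with (remark \ref{rem:rest}). In the top degree we also find the exact amount of smoothness that a singular fiber destroys. Let $\hol^r$, $r\in\R$, denote the local H\"older--Zygmund classes.

\begin{theorem}\label{thm:holder}
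Let $\pi$ be as in theorem \ref{thm:main} and let $r>(n-1)/2$. If $\pi_*\curv(u)$ is of class $\hol^r$ for all $u\in H^{m+n}_\del(Y,\Z)$, then $\pi$ is a fiber bundle. For every $m\geq 1$ and $n\geq 0$ this fails for $r=(n-1)/2$.
\end{theorem}

The difficulty in both theorems is that the contributions from a degenerate critical point may cancel. We exclude this by proving the converse of the principle of non-stationary phase, with the best exponent.

\begin{theorem}\label{thm:osc}
Let $f$ be a smooth real function on an open set $U\subseteq\R^d$ and let $a>d/2$. If
\[\int e^{i\lambda f(x)}\rho(x)\,dx=O(\lambda^{-a}),\qquad\lambda\to+\infty,\]
for every $\rho\in C_c^\infty(U)$, then $f$ has no critical point.
\end{theorem}

Morse functions show that $a=d/2$ is not enough. So no critical point gives a higher order of decay than a non-degenerate one.

Integration along fiber bundles has been constructed in several other models. Gomi--Terashima \cite{GT} treat product bundles in the \v Cech--de Rham model, Harvey--Lawson--Zweck \cite{HLZ} use currents, and Bunke \cite[\S3.6]{Bu} discusses integration along proper submersions and its functoriality. B\"ar--Becker \cite{BB} use differential characters and prove that these maps on cohomology all agree. Hopkins--Singer \cite{HS} allow more general maps, but they choose a differential Thom cocycle, which replaces $\pi_*$ by a regularisation. The new point in theorem \ref{thm:cover} is the freedom in the coverings. Its proof is homological algebra, and the main work of the paper lies in the other three theorems, which to our knowledge are new.

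Theorem \ref{thm:osc} also has predecessors. For smooth phases, Soga \cite{So} gave sufficient conditions for an oscillatory integral not to decrease rapidly. For analytic phases with an isolated singularity, the non-triviality of the asymptotic expansion is a conjecture of Palamodov, proved by Jeddi \cite{J}, and Barlet \cite{Ba} described the expansion in terms of a cycle in the Milnor fiber. Kim--Saito \cite{KS} discuss how delicate the rate of decay is even for analytic phases. We add two things: the bound $d/2$, which we deduce from Varchenko's mixed Hodge structure \cite{V}, and an averaging argument which reduces every smooth phase to an isolated polynomial singularity.

In \S2 we recall simplicial forms and their relation to differential characters, and in \S3 we prove theorem \ref{thm:cover}. Theorem \ref{thm:osc} is proved in \S4. In \S5 we apply a refinement of it to prove theorems \ref{thm:holder} and \ref{thm:main}.

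\section{Smooth Deligne cohomology}

We write $S_*(Z)$ for the smooth singular chains with integer coefficients, and $S^\U_*(Z)$ for the subcomplex generated by the simplices which lie in some set of an open covering $\U$. We identify $H^k_\del(Z,\Z)$, $k\geq1$, with the group of differential characters \cite{CS}. These are the homomorphisms $u$ from $(k-1)$-cycles to $\R/\Z$ for which there is a $k$-form $\curv(u)$ with
\[u(\partial c)\equiv\int_c\curv(u)\mod\Z.\]
It suffices to specify $u$ on $S^\U_*(Z)$. Every $(k-1)$-form $\eta$ defines a character with curvature $d\eta$.

A map $\pi:Y\to Z$ is \emph{oriented} if the orientation sheaf of $Y$ is identified with the pull-back of that of $Z$. If $\pi$ is proper on the support of $\alpha$, the current $\pi_*\alpha$ is defined by
\[\int_Z\psi\wedge\pi_*\alpha=\int_Y\pi^*\psi\wedge\alpha\]
for all compactly supported twisted forms $\psi$. For a fiber bundle this is integration along the fiber, with the base written first. Thus $\pi_*$ commutes with $d$ when $\partial Y=\emptyset$, and our signs differ from those in \cite{DL}.

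\subsection{Simplicial forms}
Let $\U=\{U_i\}$ be an open covering of $Z$ with ordered index set. For $\sigma=(i_0<\dots<i_p)$ put $U_\sigma=U_{i_0}\cap\dots\cap U_{i_p}$. The covering is \emph{good} if every non-empty $U_\sigma$ is contractible.

\begin{defi}
A \emph{simplicial form} $\omega\in\Omega^*(|N\U|)$ is a family of forms $\omega_\sigma$ on $\Delta^p\times U_\sigma$ which is compatible with the face maps. It is \emph{discrete} if, over each component of $U_\sigma$, the form $\omega_\sigma$ is pulled back from $\Delta^p$. A discrete form is \emph{integral} if the \v Cech cochain $I_\Delta\omega=\{\int_{\Delta^p}\omega_\sigma\}$ takes integer values.
\end{defi}

These are the normal forms of \cite{DL}, restricted to the non-degenerate simplices. We use two facts from \cite{D}. For any covering, the injection $\varepsilon^*:\Omega^*(Z)\to\Omega^*(|N\U|)$ is a quasi-isomorphism. Also, the elementary forms of Whitney give a chain map $E$ from locally constant \v Cech cochains to discrete forms with $I_\Delta E=\id$.

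Let $C_*(\U)$ be the total complex of the groups $S_q(U_\sigma)$, with boundary $\sum(-1)^jd_j+(-1)^p\partial$. Integrating $\omega_\sigma$ over the product of $\Delta^p$ with a chain gives a pairing $\langle\omega,c\rangle$ with $\langle d\omega,c\rangle=\langle\omega,\partial c\rangle$. A discrete form pairs to zero with the summands having $q>0$, so integral forms take integer values on $C_*(\U)$. The augmentation
\[\varepsilon:C_*(\U)\to S^\U_*(Z)\]
is a surjective quasi-isomorphism \cite[\S15]{BT}, and $\langle\varepsilon^*\alpha,c\rangle=\int_{\varepsilon c}\alpha$. Since $S_*^\U(Z)$ is free, there is a chain map $s_\U$ with $\varepsilon s_\U=\id$.

A form $\omega\in\Omega^{k-1}(|N\U|)$ with
\begin{equation}\label{eq:cocycle}
d\omega=\varepsilon^*\alpha-\beta,\qquad\beta\text{ integral},
\end{equation}
represents the class $[\omega]\in H^k_\del(Z,\Z)$ given by $[\omega](c)=\langle\omega,s_\U c\rangle$ modulo $\Z$. Its curvature is $\alpha$. It does not depend on $s_\U$, because the kernel of $\varepsilon$ is acyclic. If $\U$ is good, every class is represented in this way \cite{DK}.

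\section{Integration}

In this section $\pi:Y\to Z$ is a fiber bundle with compact oriented fiber $F$ of dimension $n$. We begin with a variant of the transfer map of \cite{BB}.

\begin{lemma}\label{lem:transfer}
If $\partial F=\emptyset$, there is a chain map $\tr:S_*(Z)\to S^\V_{*+n}(Y)$ with $\int_{\tr c}\alpha=\int_c\pi_*\alpha$ for all forms $\alpha$, such that the integration map in Deligne cohomology is given by $(\pi_!u)(c)=u(\tr c)$.
\end{lemma}
\begin{proof}
For a simplex $c:\Delta^k\to Z$, let $Y_c\cong\Delta^k\times F$ be the pulled back bundle. By induction on $k$ we choose $(k+n)$-chains $\mu_c$ in $Y_c$, small with respect to the pull-back of $\V$, such that
\[\partial\mu_c=\sum(-1)^j\mu_{d_jc}.\]
For $k=0$ we take a fundamental cycle of the fiber. For $k\geq 1$ the right hand side is a cycle. It bounds for $k=1$ because the two end fibers are homologous, and for $k>1$ because $H_{k+n-1}(F)=0$. Let $\tr c$ be the image of $\mu_c$ in $Y$. For $k\geq1$ every top degree form on $Y_c$ is exact, so Stokes' theorem and induction show that its integrals over $\mu_c$ and $Y_c$ agree. This proves the formula for $\int_{\tr c}\alpha$.

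Given a second system $\mu'_c$, for any covering, the same induction gives chains $\nu_c$ in $Y_c$ with $\mu_c-\mu'_c=\partial\nu_c+\sum(-1)^j\nu_{d_jc}$. Since $\dim\nu_c>\dim Y_c$, all forms integrate to zero over $\nu_c$. Hence $u\circ\tr$ is independent of all choices on cycles. The map $u\mapsto u\circ\tr$ is therefore natural in the base, which may be any smooth space in the sense of \cite{BB}. It commutes with the curvature and with the passage from forms to characters. By the uniqueness theorem of \cite{BB}, these properties characterise $\pi_!$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:cover}]
Assume first that $\partial Y=\emptyset$. Put $S^*=\Hom(S_*^\U(Z),\R)$, with coboundary $\delta$, and define chain maps
\begin{align*}
R&:\Omega^*(|N\U|)\to S^*,&(R\omega)(c)&=\langle\omega,s_\U c\rangle,\\
\Lambda&:\Omega^{*+n}(|N\V|)\to S^*,&(\Lambda\omega)(c)&=\langle\omega,s_\V\tr c\rangle.
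\end{align*}
Both take integral forms to integer cochains, and $\Lambda\varepsilon^*=R\varepsilon^*\pi_*$. Since $R\varepsilon^*$ is the de Rham map, $R$ is a quasi-isomorphism. We shall lift $\Lambda$ through $R$ up to homotopy.

On discrete forms we have $R=\kappa^*I_\Delta$, where $\kappa$ is $s_\U$ followed by the augmentation of $C_*(\U)$ to the chain complex of the discrete nerve. As $\U$ is good, $\kappa$ is a quasi-isomorphism of free complexes, so it has a homotopy inverse $\kappa'$ over $\Z$. Then $R'=E\kappa'^*$ takes integer cochains to integral forms, and
\[RR'-\id=\delta g+g\delta\]
for an operator $g$ which preserves integer cochains.

Let $A\subseteq\Omega^*(|N\V|)$ be the subcomplex spanned by the discrete forms $\beta$ and the global forms $\varepsilon^*\alpha$. On $A$ define
\[J\beta=R'\Lambda\beta,\quad\Theta\beta=g\Lambda\beta,\qquad J\varepsilon^*\alpha=\varepsilon^*\pi_*\alpha,\quad\Theta\varepsilon^*\alpha=0.\]
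The two prescriptions overlap only on locally constant functions. There $\Theta$ vanishes for reasons of degree, and so does $J$ if $n>0$. If $n=0$, the two values of $J$ are closed $0$-forms with the same image under $R$, so they agree. On $A$ we have
\begin{equation}\label{eq:lift}
dJ=Jd,\qquad RJ-\Lambda=\delta\Theta+\Theta d.
\end{equation}

To extend $J$ and $\Theta$, consider the mapping cone $\Omega^*(|N\U|)\oplus S^{*-1}$ with differential $D(\eta,b)=(d\eta,R\eta-\delta b)$. It is an acyclic complex of vector spaces, so there is an operator $K$ with $DK+KD=\id$. For $\Psi=(J,\Theta)$, the equations \eqref{eq:lift} say that $D\Psi-\Psi d=(0,\Lambda)$. Take any graded linear extension $\tilde\Psi$ of $\Psi$ to $\Omega^*(|N\V|)$ and put
\[e=(0,\Lambda)-(D\tilde\Psi-\tilde\Psi d).\]
Then $e$ vanishes on $A$ and $De+ed=0$, whence $D(Ke)-(Ke)d=e$. So $\tilde\Psi+Ke$ is an extension of $(J,\Theta)$ which satisfies \eqref{eq:lift} everywhere.

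We define $\int_{[Y/Z]}=J$. It is a chain map, extends $\pi_*$ and preserves integral forms. If $\omega$ satisfies \eqref{eq:cocycle}, then so does $J\omega$, and for a cycle $c$ we get from \eqref{eq:lift}
\[(RJ\omega)(c)-(\Lambda\omega)(c)=(\Theta d\omega)(c)=-(g\Lambda\beta)(c)\in\Z.\]
By lemma \ref{lem:transfer} this means that $[J\omega]=\pi_![\omega]$.

Now let $\partial Y\neq\emptyset$. The first case gives $\int_{[\partial Y/Z]}$ for the covering induced by $\V$. Put $\theta\omega=(-1)^k\int_{[\partial Y/Z]}\omega$ for $\deg\omega=k+n-1$, so that $\theta d=-d\theta$. As $\varepsilon^*$ is an injective quasi-isomorphism of complexes of vector spaces, there are a chain map $P:\Omega^*(|N\V|)\to\Omega^*(Y)$ and an operator $h$ with
\[P\varepsilon^*=\id,\qquad\id-\varepsilon^*P=dh+hd,\qquad h\varepsilon^*=0.\]
Set $\int_{[Y/Z]}=\varepsilon^*\pi_*P+\theta h$. This extends $\pi_*$, and the ordinary Stokes formula gives
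\[\int_{[Y/Z]}d\omega-d\int_{[Y/Z]}\omega=\theta\varepsilon^*P\omega+\theta(hd+dh)\omega=\theta\omega.\qedhere\]
\end{proof}

\section{Oscillatory integrals}

We first treat polynomials with an isolated complex critical point, and then reduce the general case to this one.

\subsection{Isolated singularities}
Let $G$ be a real polynomial in $d\geq2$ variables with $G(0)=0$, and suppose that $0$ is an isolated critical point of $G:\C^d\to\C$. Let $X$ be a Milnor neighbourhood of $0$, that is, the part of a small ball on which $|G|$ is less than a much smaller constant. We take it inside the unit ball. It is contractible, and $X^+=X\cap\{\im G>0\}$ is a trivial bundle over a half disc whose fibers are the Milnor fibers $X_t=X\cap G^{-1}(t)$. Fix a small $t_0$ on the positive imaginary axis. Then
\begin{equation}\label{eq:boundary}
H_d(X,X^+;\R)\cong H_{d-1}(X_{t_0};\R).
\end{equation}

Let $H=H^{d-1}(X_{t_0};\C)$, and let $M$ be the operator on $H$ dual to the counterclockwise transport of cycles. Write $M_u$ for its unipotent part and $\nil=(2\pi i)^{-1}\log M_u$. Let $H_\alpha$ be the generalised eigenspace of $M$ for $e^{2\pi i\alpha}$, so that $\overline{H_\alpha}=H_{-\alpha}$. We use the following results of Malgrange \cite{M} and Varchenko \cite{V}. See \cite[Chapters 10, 11 and 13]{AGV} for an exposition.

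\begin{theorem}\label{thm:known}
\pitem{1} For each germ $\omega$ of a holomorphic $d$-form at $0$ there are vectors $A_\alpha(\omega)\in H_\alpha$, indexed by a discrete set of positive rationals, with the following property. For every $\gamma\in H_{d-1}(X_{t_0})$, transported along the imaginary axis to $\gamma(t)$, and for small $t$,
\[\int_{\gamma(t)}\frac{\omega}{dG}=\sum_\alpha t^{\alpha-1}\big\langle e^{\nil\log t}A_\alpha(\omega),\gamma\big\rangle.\]
\pitem{2} If the relative cycle $\Gamma$ corresponds to $\gamma$ under \eqref{eq:boundary} and $\omega$ is holomorphic on $X$, then for some $c>0$
\[\int_\Gamma e^{i\lambda G}\omega=\int_0^{t_0}e^{i\lambda t}\Big(\int_{\gamma(t)}\frac{\omega}{dG}\Big)dt+O(e^{-c\lambda}).\]
In particular, if the series in \textup{1} has leading term a non-zero multiple of $t^{\alpha-1}(\log t)^j$, then this integral is asymptotic to a non-zero multiple of $\lambda^{-\alpha}(\log\lambda)^j$.
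\pitem{3} Let $L_\alpha\subseteq H_\alpha$ consist of the vectors $A_\alpha(\omega)$ for those $\omega$ with $A_\beta(\omega)=0$ for all $\beta<\alpha$. Define a filtration $F$ on each eigenspace by
\[F^pH_\alpha=L_\alpha\quad\text{when $\alpha$ is chosen modulo $\Z$ so that }\lceil\alpha\rceil=d-p.\]
Let $W$ be the monodromy weight filtration of $\nil$, centred at $d-1$ on $H_\alpha$ for $\alpha\notin\Z$, and at $d$ on $H_0$. Then $(W,F)$ is a mixed Hodge structure on $H$.
\end{theorem}

The next lemma uses the mechanism behind the symmetry of the spectrum of a singularity. It is essential that the class is real.

\begin{lemma}\label{lem:hodge}
Let $\gamma\in H_{d-1}(X_{t_0};\R)$ be non-zero. Then for some $\omega$ the series in theorem \ref{thm:known} has a non-zero term with $\alpha\leq d/2$.
\end{lemma}
\begin{proof}
Suppose not, and let
\[V=\{v\in H\mid\langle M^jv,\gamma\rangle=0\text{ for all }j\in\Z\}.\]
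This subspace is invariant under complex conjugation and under $M$, hence also under $\nil$ and the projections to the eigenspaces. By assumption $\langle\nil^lA_\alpha(\omega),\gamma\rangle=0$ for all $l\geq 0$, all $\omega$ and all $\alpha\leq d/2$. Thus $L_\alpha\subseteq V$ for $\alpha\leq d/2$.

Decompose $\Gr^W_wH$ into the pieces $H^{p,q}_\alpha$, $p+q=w$, of given Hodge type and eigenvalue. Consider a piece for which $w$ is at least the centre of $W$ on $H_\alpha$. Normalise $\alpha$ by $\lceil\alpha\rceil=d-p$, and let $\alpha'\equiv-\alpha$ modulo $\Z$ be normalised by $\lceil\alpha'\rceil=d-q$. Then $H^{p,q}_\alpha$ lies in the image of $L_\alpha\cap W_w$, and its conjugate $H^{q,p}_{\alpha'}$ lies in the image of $L_{\alpha'}\cap W_w$. Moreover
\[\alpha+\alpha'=\begin{cases}2d-w-1&\text{if }\alpha\notin\Z,\\ 2d-w&\text{if }\alpha\in\Z,\end{cases}\]
which is at most $d$ in both cases. So one of $\alpha,\alpha'$ is at most $d/2$, and one of the two conjugate pieces lies in $\Gr^W_wV$. As $V$ is real, both do.

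On each eigenspace, powers of $\nil$ map the graded pieces above the centre onto those below it. Hence $\Gr^WV=\Gr^WH$, so $V=H$ and $\gamma=0$, a contradiction.
\end{proof}

We now push the real domain into $X^+$. Since $G$ is real and $\nabla G(0)=0$, Taylor's formula gives
\begin{equation}\label{eq:push}
\im G\big(x+i\theta\nabla G(x)\big)\geq\tfrac12\theta|\nabla G(x)|^2,\qquad0\leq\theta\leq1,
\end{equation}
for small $x\in\R^d$. Let $\Gamma$ be the image of a small closed ball $\{|x|\leq r\}$ under $z(x)=x+i\nabla G(x)$. By \eqref{eq:push} it is a relative cycle in $(X,X^+)$, and its class does not depend on $r$. The following lemma is essentially the theorem of Jeddi \cite{J}. We include a short proof.

\begin{lemma}\label{lem:cycle}
The class of $\Gamma$ in $H_d(X,X^+;\R)$ is non-zero.
\end{lemma}
\begin{proof}
Otherwise $\Gamma$ differs by a boundary from a smooth chain $\Gamma'$ in $X^+$. By compactness, $\im G\geq c>0$ on $\Gamma'$. Choose $0<\delta<\min(c,1/2)$ and put
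\[\Phi(z)=iG(z)-\delta(z_1^2+\dots+z_d^2).\]
Then $\re\Phi\leq\delta-c<0$ on $\Gamma'$. The form $e^{\lambda\Phi}dz$ is closed, so its integral over $\Gamma$ is exponentially small.

On the other hand, \eqref{eq:push} gives $\re\Phi(z(x))\leq-\delta|x|^2$ on $\Gamma$. The function $\Phi(z(x))$ vanishes to second order at $0$. Let $\Phi_2$ be its quadratic part, and let $Q$ be the Hessian of $G$ at $0$. Substituting $x=\lambda^{-1/2}v$ and using dominated convergence, we get
\[\lambda^{d/2}\int_\Gamma e^{\lambda\Phi}dz\longrightarrow\det(1+iQ)\int_{\R^d}e^{\Phi_2(v)}dv.\]
The determinant is non-zero because $Q$ is real and symmetric. The Gaussian integral is non-zero because $\re\Phi_2$ is negative definite. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:isolated}
Let $G$ be a real polynomial in $d\geq1$ variables with $G(0)=0$ and an isolated complex critical point at $0$. There is a monomial $h$ such that, for every smooth $\chi$ which equals $1$ near $0$ and has sufficiently small support,
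\[\int e^{i\lambda G}h\chi\,dx\sim c\,\lambda^{-\alpha}(\log\lambda)^j\]
with $c\neq0$, $\alpha\leq d/2$ and $j\geq0$.
\end{proposition}
\begin{proof}
For $d=1$ take $h=1$. If $G$ vanishes to order $\kappa\geq2$, the classical leading term is a non-zero multiple of $\lambda^{-1/\kappa}$.

Let $d\geq2$. By lemmas \ref{lem:hodge} and \ref{lem:cycle} and theorem \ref{thm:known} there is, after shrinking $X$ and $\Gamma$, a holomorphic function $h$ on $X$ for which $\int_\Gamma e^{i\lambda G}h\,dz$ has asymptotics of the stated kind. By the Nullstellensatz $|\nabla G(x)|\geq c|x|^\kappa$ near $0$ for some $\kappa$. So by \eqref{eq:push}, a function vanishing to order $l$ at $0$ contributes
\[O\Big(\int e^{-c'\lambda|x|^{2\kappa}}|x|^l\,dx\Big)=O(\lambda^{-l/2\kappa}).\]
We may thus replace $h$ by a Taylor polynomial. By theorem \ref{thm:known}, one of its monomials then has leading exponent $\alpha\leq d/2$, and we take this as $h$.

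It remains to compare $\Gamma$ with the real domain, which is a standard deformation. Shrinking $r$ changes the integral over $\Gamma$ by an exponentially small amount. So we can choose a smooth $\theta$ with $0\leq\theta\leq1$, equal to $1$ for $|x|\leq r$ and supported in the interior of $\{\chi=1\}$. Put $z_\theta(x)=x+i\theta(x)\nabla G(x)$ and $\varphi=G\circ z_\theta$. By Stokes' theorem
\[\int e^{i\lambda G}h\chi\,dx=\int\chi\,e^{i\lambda\varphi}z_\theta^*(h\,dz).\]
We have $\im\varphi\geq0$. At a point $x\neq0$ of $\supp\chi$, either $\theta>0$ and $\im\varphi>0$, or $\theta=0$, $d\theta=0$ and $d\varphi=dG\neq0$. By non-stationary phase \cite[Theorem 7.7.1]{H} we may therefore replace $\chi$ on the right by a cut-off supported in $\{|x|<r\}$, with error $O(\lambda^{-\infty})$. The result differs from $\int_\Gamma e^{i\lambda G}h\,dz$ by an exponentially small amount.
\end{proof}

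\subsection{Smooth phases}
One cannot simply replace a smooth phase by a polynomial with an isolated singularity, since the two integrals need not have the same rate of decay. However, averaging over the perturbation $\sum y_jx_j^q$ confines the integral to $|x|\lesssim\lambda^{-1/q}$, where the replacement is harmless. For large $q$ this costs only a small power of $\lambda$. We include an average over the frequency, which is needed in \S5.

\begin{proposition}\label{prop:smooth}
Let $f$ be a smooth real function on a neighbourhood $U$ of $0\in\R^d$, with $f(0)=0$ and $df(0)=0$. Suppose that
\begin{equation}\label{eq:decay}
\iint e^{i\lambda\tau f(x)}b(x,\tau)\,dx\,d\tau=O(\lambda^{-a})
\end{equation}
for all $b\in C_c^\infty(U\times(1,2))$. Then $a\leq d/2$.
\end{proposition}
\begin{proof}
Suppose that $a>d/2$. Fix a closed ball $B\subset U$ with centre $0$ and a non-zero $\psi\geq0$ in $C_c^\infty((1,2))$. By the Banach--Steinhaus theorem there are $C$ and $\ell$ such that the integral in \eqref{eq:decay} is at most $C\lambda^{-a}\|b\|_{C^\ell}$ in absolute value, for all $\lambda\geq1$ and all $b$ supported in $B\times\supp\psi$. Choose integers $q\geq2$ and $D$ with
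\[a-\ell/q>d/2,\qquad D\geq q(a+1).\]
Let $P$ be the Taylor polynomial of $f$ of degree $D$. For $y\in\R^d$ and $\rho$ supported in $B$ put
\[G_y(x)=P(x)+\sum_{j=1}^dy_jx_j^q,\qquad I_\rho(\lambda,y)=\int e^{i\lambda G_y}\rho\,dx.\]
For $\phi\in C_c^\infty(\R^d)$ we estimate the average
\[\mathcal I(\lambda)=\iint I_\rho(\lambda\tau,y)\phi(y)\psi(\tau)\,dy\,d\tau\]
from above and from below.

\pitem{1} Carrying out the integration over $y$ gives
\[\mathcal I(\lambda)=\iint e^{i\lambda\tau P(x)}b_\lambda(x,\tau)\,dx\,d\tau,\qquad b_\lambda=\rho(x)\psi(\tau)S(\lambda^{1/q}x,\tau),\]
where $S(v,\tau)=\int e^{i\tau\sum y_jv_j^q}\phi(y)\,dy$. The function $S$ and all its derivatives decrease rapidly in $v$, uniformly for $1\leq\tau\leq2$. Hence $\|b_\lambda\|_{C^\ell}=O(\lambda^{\ell/q})$. Also, replacing $P$ by $f$ changes the integral by at most a constant times
\[\iint\lambda|x|^{D+1}|b_\lambda|\,dx\,d\tau=O(\lambda^{1-(D+1)/q})=O(\lambda^{-a}).\]
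It follows that, for every choice of $\rho$ and $\phi$,
\begin{equation}\label{eq:upper}
\mathcal I(\lambda)=O(\lambda^{\ell/q-a})=o(\lambda^{-d/2}).
\end{equation}

\pitem{2} Each $G_y$ has a critical point at $0$ with value $0$. We claim that it is isolated in $\C^d$ for all $y$ outside a proper algebraic subset $\Sigma\subset\R^d$. Indeed, the variety
\[\{(z,y)\in(\C^d\setminus0)\times\C^d\mid G_y(z)=0\}\]
is smooth, because $\partial G_y/\partial y_j=z_j^q$ is non-zero for some $j$. For the same reason, $y$ is a regular value of its projection to $\C^d$ exactly when $G_y$ has no critical point on $G_y^{-1}(0)\setminus0$. By generic smoothness this holds on a non-empty Zariski open set. A polynomial has only finitely many critical values, so the claim follows.

Fix a smooth $\chi$ supported in $B$ and equal to $1$ near $0$. Let $\mathcal R$ be the countable set of amplitudes $c\,h(x)\chi(lx)$, where $c\in\Q(i)$, $h$ is a monomial and $l$ is a positive integer. For $\rho\in\mathcal R$ and a positive integer $\nu$, the set
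\[E_{\rho,\nu}=\{y\in\R^d\mid\re I_\rho(\lambda,y)\geq\lambda^{-d/2}\text{ for all }\lambda\geq\nu\}\]
is closed. By proposition \ref{prop:isolated} these sets cover $\R^d\setminus\Sigma$. By Baire's theorem one of them has an interior point. Take the corresponding $\rho$, and a non-zero $\phi\geq0$ supported in $E_{\rho,\nu}$. Then $\re\mathcal I(\lambda)\geq c\lambda^{-d/2}$ for some $c>0$ and all large $\lambda$. This contradicts \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:osc}]
If there is a critical point, we may assume that it is $0$ and that $f(0)=0$. By the Banach--Steinhaus theorem the assumed estimate is uniform on the family of amplitudes $b(\cdot,\tau)$, for any $b\in C_c^\infty(U\times(1,2))$. Integration over $\tau$ gives \eqref{eq:decay}, contrary to proposition \ref{prop:smooth}.
\end{proof}

\section{Singular fibers}

\subsection{The top degree}
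Recall that a compactly supported distribution $w$ on $\R^m$ is of class $\hol^r$ if
\[\sup_z\Big|\int e^{i\xi\cdot z}\varphi(\xi/\lambda)\hat w(\xi)\,d\xi\Big|=O(\lambda^{-r})\]
for every $\varphi\in C_c^\infty(\R^m\setminus0)$. For non-integral $r>0$ this is the usual H\"older class. A current is of class $\hol^r$ if its coefficients in local coordinates are, after multiplication by any cut-off function.

\begin{lemma}\label{lem:local}
Let $U\subseteq\R^{m+n}$ be open, let $\pi:U\to\R^m$ be smooth and let $r>(n-1)/2$. If $\pi_*(\rho\,dx)$ is of class $\hol^r$ for all $\rho\in C_c^\infty(U)$, then $\pi$ is a submersion.
\end{lemma}
\begin{proof}
Suppose that there is a critical point. After affine changes of coordinates it is $0$, and $\pi(0)=0$, $d\pi_1(0)=0$. For $b\in C_c^\infty(U\times(\R^m\setminus0))$ put
\[B_\lambda(b)=\iint e^{i\lambda\xi\cdot\pi(x)}b(x,\xi)\,dx\,d\xi.\]
If $b=\rho(x)\varphi(\xi)$ and $w=\pi_*(\rho\,dx)$, then
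\[B_\lambda(b)=\lambda^{-m}\int\varphi(-\xi/\lambda)\hat w(\xi)\,d\xi=O(\lambda^{-m-r}).\]
For fixed compact supports, the Banach--Steinhaus theorem for bilinear forms on Fr\'echet spaces improves this to a bound
\[|B_\lambda(\rho\varphi)|\leq C\lambda^{-m-r}\|\rho\|_{C^\ell}\|\varphi\|_{C^\ell}.\]
Expanding a general $b$ in a Fourier series, and multiplying by cut-offs in $x$ and in $\xi$, we obtain $B_\lambda(b)=O(\lambda^{-m-r})$ for all $b$.

Now substitute $\xi=\tau(1,v_2,\dots,v_m)$ with $1<\tau<2$. We find that \eqref{eq:decay} holds with $a=m+r$ for the function
\[f(x,v)=\pi_1(x)+v_2\pi_2(x)+\dots+v_m\pi_m(x)\]
of $d=2m+n-1$ variables. Both $f$ and $df$ vanish at the origin. Proposition \ref{prop:smooth} gives $m+r\leq m+(n-1)/2$, a contradiction.
\end{proof}

\begin{eks}\label{eks:fold}
Let $h:S^{n+1}\to\R$ be a height function and let
\[\pi=\id\times h:(S^1)^{m-1}\times S^{n+1}\to(S^1)^{m-1}\times\R.\]
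This map is proper and oriented and has regular points, but it is not a fiber bundle. After a cut-off, each coefficient $w$ of a current $\pi_*\alpha$ is the push-forward of a smooth density. Integration by parts in the torus variables and stationary phase on the sphere give
\[|\hat w(\xi',\xi_m)|\leq C_l(1+|\xi'|)^{-l}(1+|\xi_m|)^{-(n+1)/2}\]
for every $l$. The integral of this over a shell $|\xi|\asymp\lambda$ is $O(\lambda^{-(n-1)/2})$. So $\pi_*\alpha$ is of class $\hol^{(n-1)/2}$ for every smooth form $\alpha$.
\end{eks}

\begin{proof}[Proof of theorem \ref{thm:holder}]
Since $Y$ is connected, every compactly supported form $\alpha$ of top degree can be written as $d\eta+\alpha_1$, where $\alpha_1$ is supported in a small neighbourhood of a given regular point. The form $d\eta$ is a curvature and $\pi_*\alpha_1$ is smooth. So $\pi_*\alpha$ is of class $\hol^r$. By lemma \ref{lem:local}, $\pi$ is a submersion, and by Ehresmann's theorem it is a fiber bundle. The last assertion is example \ref{eks:fold}.
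\end{proof}

\subsection{The lower degrees}
For $k<m$ the hypothesis directly controls only amplitudes which vanish on the critical set, and a further argument is needed.

\begin{proposition}\label{prop:closed}
Let $U\subseteq\R^{m+n}$ be open, let $\pi:U\to\R^m$ be smooth and let $1\leq k\leq m$. Suppose that $\pi_*d\eta$ is smooth for all $\eta\in\Omega_c^{k+n-1}(U)$. Then the set of regular points is closed in $U$.
\end{proposition}
\begin{proof}
Let $\eta\in\Omega_c^n(U)$, so that $\pi_*\eta$ is a distribution. For each multi-index $I$ of length $k-1$ the current
\[d\big((\pi_*\eta)\,dz_I\big)=\pi_*d(\pi^*dz_I\wedge\eta)\]
is smooth. As $k-1<m$, each index $j$ is omitted by some $I$, so all first derivatives of $\pi_*\eta$ are smooth. Hence $\pi_*\eta$ is smooth. Multiplying by $dz_1\wedge\dots\wedge dz_m$, we see that $\pi_*(J\rho\,dx)$ is smooth for every $m\times m$ minor $J$ of $d\pi$ and every $\rho\in C_c^\infty(U)$.

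Suppose that a critical point $x_0$ is a limit of regular points. There are two cases.

\pitem{1} \emph{Some minor has a non-zero Taylor series at $x_0$.} Let $\mathcal J$ be the ideal of all $g\in C^\infty(U)$ such that $\pi_*(g\rho\,dx)$ is smooth for every $\rho\in C_c^\infty(U)$. Integration by parts gives
\[\pi_*\big((\partial_ig)\rho\,dx\big)=\sum_j\partial_{z_j}\pi_*\big(g\rho\,\partial_i\pi_j\,dx\big)-\pi_*\big(g\,\partial_i\rho\,dx\big),\]
so $\mathcal J$ is closed under differentiation. It contains the minors, and therefore a function which does not vanish at $x_0$. Thus $\pi_*(\rho\,dx)$ is smooth for all $\rho$ supported near $x_0$, which contradicts lemma \ref{lem:local}.

\pitem{2} \emph{All minors are flat at $x_0$.} Fix a closed ball $B\subset U$ with centre $x_0$. By the closed graph theorem there is an $\ell$ such that
\begin{equation}\label{eq:graph}
\|\pi_*\eta\|_{C^1}\leq C\|\eta\|_{C^\ell}
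\end{equation}
for all $n$-forms $\eta$ supported in $B$. Choose an integer $K>n+m(n+\ell)$. Let $\nu$ be the vector of all minors, and put $w=|\nu|^{1/K}$. By flatness, $w(x)\leq|x-x_0|/4$ on a closed ball $B'\subseteq B$ with centre $x_0$.

We select a ball on which $\nu$ varies little, as in Ekeland's variational principle \cite{E}. Let $p_0$ be a regular point near $x_0$, let $p$ maximise $w(x)-|x-p_0|$ on $B'$, and put $t=w(p)$. Then $t\geq w(p_0)+|p-p_0|>0$, and so
\[|p-p_0|\leq t\leq|p-x_0|/4.\]
Hence $p\to x_0$ and $t\to0$ as $p_0\to x_0$. In particular we may assume that the ball $B(p,t)$ lies in $B'$. On this ball $w\leq2t$, by maximality. From now on, constants are positive and independent of $p_0$.

The function $v\mapsto t^{-K}\nu(p+tv)$ has norm $1$ at the origin. On the unit ball it is bounded, and so are its derivatives of order $K$. By interpolation its first derivatives are bounded too. Hence there is a minor $J$ with
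\[ct^K\leq|J|\leq|\nu|\leq Ct^K\quad\text{on }B(p,c_1t)\]
for some constant $c_1<1$. Permute the coordinates so that $x=(x',x'')\in\R^n\times\R^m$ and $J=\det(\partial\pi/\partial x'')$. By Cramer's rule the fibers of $\pi$ in $B(p,c_1t)$ are locally graphs over $x'$ with bounded slope. Lifting rays from $p'$, we see that the projection of $\pi^{-1}(\pi(p))\cap B(p,c_1t/2)$ to $\R^n$ contains a ball of radius $c_2t$.

Let $\chi$ be a fixed smooth function with $0\leq\chi\leq1$, supported in the open unit ball and equal to $1$ on the ball of radius $1/2$. Put
\[\eta=\chi\big((x-p)/c_1t\big)\,dx'_1\wedge\dots\wedge dx'_n.\]
Since $J$ has constant sign on the support of $\eta$, there is no cancellation in the fiber integrals. Therefore
\[|\pi_*\eta(\pi(p))|\geq ct^n,\qquad\int|\pi_*\eta|\,dz\leq\int_{B(p,c_1t)}|J|\,dx\leq Ct^K.\]
By \eqref{eq:graph} we also have $\|\pi_*\eta\|_{C^1}\leq Ct^{-\ell}$. So $|\pi_*\eta|\geq ct^n/2$ on a ball of radius $c_3t^{n+\ell}$ about $\pi(p)$, and we conclude that
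\[t^{n+m(n+\ell)}\leq C't^K.\]
This is false for small $t$, by the choice of $K$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Lemma \ref{lem:transfer} shows that 1 implies 2, and 2 clearly implies 3. Assume 3. Every exact form $d\eta$ of degree $k+n$ is a curvature, so $\pi_*d\eta$ is smooth by \eqref{eq:curv}. By proposition \ref{prop:closed}, applied in charts, the set of regular points is closed. It is also open and non-empty, and $Y$ is connected. So $\pi$ is a proper submersion, and hence a fiber bundle.
\end{proof}

\begin{rem}\label{rem:rest}
\pitem{1} Outside the range $1\leq k\leq m$, condition \eqref{eq:curv} is no restriction on $\pi$. For $k>m$ both sides vanish. For $k=0$ the right hand side is a closed distribution, hence a constant, and evaluation at a regular value shows that it is an integer.
\pitem{2} If $\pi$ has no regular point, its image is a closed null set by Sard's theorem, and a smooth form supported there is zero. So a map $\pi_!$ satisfying \eqref{eq:curv} exists in degree $k$ exactly when $\pi_*\curv(u)=0$ for all $u$ of degree $k+n$. Together with theorem \ref{thm:main}, this accounts for all proper oriented maps between connected manifolds.
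\pitem{3} Theorem \ref{thm:holder} concerns the degree $k=m$. For $k<m$ we have proved that a singular fiber destroys smoothness, but we have not determined the optimal H\"older exponent. Example \ref{eks:fold} shows that it cannot be less than $(n-1)/2$.
\end{rem}

\end{document}
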